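\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{proprule}{Rule (Proportional Switching)}
\newcommand{\win}{w_{\mathrm{in}}}
\newcommand{\wout}{w_{\mathrm{out}}}

\title{A Short Proof of the Stabilization Bound\\ for Influence Propagation in Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider sequential majority and minority processes in which a node may
change its color only when it is in conflict with at least a
$\frac{1+\lambda}{2}$ fraction of its neighbors. Papp and Wattenhofer showed
that these processes stabilize in $O(n^{1+f(\lambda)+\epsilon})$ steps, for an
explicit function $f$ and every $\epsilon>0$. They also constructed processes
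of length $\Omega(n^{1+f(\lambda)-\epsilon})$ for $\lambda<0.476$ and for some
larger values. We give short, self-contained proofs of both bounds. The upper
bound follows by summing a one-variable inequality over the edges. The lower
bound follows from a chain of complete trees, and it holds for every
$\lambda\in(0,1)$.
\end{abstract}

\section{Introduction}

A simple model of influence in a network gives each node one of two colors,
and lets the nodes revise their colors in response to their neighbors. Nodes
that try to agree with their neighbors, like people choosing an opinion, form a
\emph{majority process}. Nodes that try to differ from them, like transmitters
choosing a frequency, form a \emph{minority process}. In both cases, a basic
question is how long the revisions can go on.

The answer depends on how much pressure it takes to change a node's color. If
nodes act one at a time and accept any improvement, the worst case is
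essentially quadratic in the number $n$ of nodes. Papp and
Wattenhofer~\cite{PW20} studied nodes that act only under pressure from a
$\frac{1+\lambda}{2}$ fraction of their neighbors. They found that the worst
case is then governed by
\begin{equation}\label{eq:f}
f(\lambda):=\max_{\varphi\in(0,\frac{1-\lambda}{2}]}\;
\frac{\log\bigl(\frac{1-\varphi}{\lambda+\varphi}\bigr)}
     {\log\bigl(\frac{1-\varphi}{\varphi}\bigr)} .
\end{equation}

In this paper, we give a new proof of their characterization. For every
$\lambda\in(0,1)$ and $\epsilon>0$, we show that each process stops within
$O(n^{1+f(\lambda)+\epsilon})$ steps (Theorem~\ref{thm:upper}), and that some
processes last for $\Omega(n^{1+f(\lambda)-\epsilon})$ steps
(Theorem~\ref{thm:lower}). The second statement includes the values of
$\lambda$ that were left open in~\cite{PW20}. The only outside tool we need is
H\"older's inequality.

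\section{Related Work}

When any improvement suffices for a switch, the $O(n^2)$ upper bound is
essentially tight for majority processes~\cite{FKW13} and for minority
processes~\cite{PW19b}. In weighted graphs, both processes can last
exponentially long~\cite{KPW14,PW19a}. Proportional switching from a random
initial coloring is studied in~\cite{PW21}, which uses the construction
of~\cite{PW20} as a black box. We know of no proof of the two bounds other than
the original one.

The upper bound proof in~\cite{PW20} counts the conflicts passed along each
edge, and uses the $1/f(\lambda)$-th power of this count as a potential. It
makes the flow of conflicts acyclic, bounds the potential of directed cuts,
splits the nodes by degree, and redistributes switches within each degree
class. We keep the counts and the idea of raising them to a power, but need
none of the later steps. Testing a conservation law against an odd power is a
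familiar device from $L^p$ estimates in analysis, as in~\cite{Moser}.

The lower bound proof in~\cite{PW20} arranges nodes in levels of geometrically
decreasing degree. The levels are driven by cyclic \emph{control sequences},
which go back to~\cite{PW19a}. Its main difficulty is to design a \emph{control
gadget} that synchronizes consecutive levels with almost no loss. This is
achieved for $\lambda<0.476$ and for some larger values. For general $\lambda$,
relay nodes are inserted between all levels, which gives a smaller exponent. We
borrow the level structure, the control sequences, and the idea of storing
conflicts in alternately colored layers, which~\cite{PW20} uses above its top
level. Our new ingredient is a tree that is repeatedly emptied and reloaded,
and this makes control gadgets unnecessary.

\section{Model and Notation}

\subsection{Preliminaries}

Let $G=(V,E)$ be a simple undirected graph on $n$ nodes, each colored black or
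white. We write $N(v)$ for the neighborhood of $v$, and $\deg(v)=|N(v)|$. An
edge has a \emph{conflict} if its endpoints have different colors (in a
majority process) or the same color (in a minority process). Let $N_c(v)$ be
the set of neighbors in conflict with $v$, and let
$N_{\neg c}(v)=N(v)\setminus N_c(v)$. When $v$ \emph{switches} to the other
color, it \emph{removes} the conflicts on its edges to $N_c(v)$, and
\emph{creates} conflicts on its edges to $N_{\neg c}(v)$.

\subsection{Model and switching rule}

We fix $\lambda\in(0,1)$. Constants in asymptotic notation may depend on
$\lambda$ and $\epsilon$.

\begin{proprule}
A non-isolated node $v$ is switchable if
$|N_c(v)|-|N_{\neg c}(v)|\ge\lambda\deg(v)$.
\end{proprule}

Isolated nodes never switch. An adversary picks the initial coloring, and then
switches one switchable node per step until there is none left. This must
happen eventually, since each step lowers the number of conflicts. The number
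of steps is the \emph{stabilization time}.

\subsection{On the $f(\lambda)$ function}

We write $f=f(\lambda)$. The substitution
$\mu=\frac{\lambda+\varphi}{1-\varphi}$ maps $(0,\frac{1-\lambda}{2}]$ onto
$(\lambda,1]$, and it turns~\eqref{eq:f} into
\begin{equation}\label{eq:fmu}
f=\max_{\mu\in(\lambda,1]}\frac{\log(1/\mu)}{\log r(\mu)},
\qquad\text{where}\quad r(\mu):=\frac{1+\lambda}{\mu-\lambda}>\frac1\mu .
\end{equation}
The quotient is continuous, lies strictly between $0$ and $1$ on $(\lambda,1)$,
and tends to $0$ at both ends. Hence the maximum is attained in $(\lambda,1)$,
and $0<f<1$. Rearranging~\eqref{eq:fmu} gives
\begin{equation}\label{eq:tangent}
\mu^{1/f}\ \ge\ \frac{\mu-\lambda}{1+\lambda}
\qquad\text{for all }\mu\in(\lambda,1].
\end{equation}

\section{General intuition behind the proofs}

For the upper bound, consider the net flow of conflicts along the edges. A node
that switches often must have a large net inflow.
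Inequality~\eqref{eq:tangent} says that a power function lies above a certain
line. This will imply that the net inflow of such a node stays positive when
each edge value is raised to a power $p<1/f$, keeping its sign. But the new
values are still antisymmetric, so they sum to zero over the whole graph. Thus
only a few nodes can switch often.

For the lower bound, a node can switch about $1/\mu$ times as often as the
neighbors that drive it, if it has $r(\mu)$ times as many edges to them as to
the nodes it drives. The schedule is easy to arrange in a tree, where the
children of a node can be operated independently. A single deep tree has too
many nodes, so we chain many trees of constant height $D$. Reloading a tree
costs $D$ switches of the previous root, and yields roughly $\mu^{-D}$ switches
of the new root. For large $D$, the loss of a factor $D$ hardly affects the
exponent.

\section{Upper bound proof}

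\subsection{Conflict flows}

\begin{definition}[Conflict flow]
A \emph{conflict flow} on $G$ consists of a number $s(v)\ge0$ for each node
(zero for isolated nodes), and a number $x(v,u)$ for each ordered pair of
neighbors, such that
\[
\text{(i) } x(v,u)=-x(u,v),\qquad
\text{(ii) } x(v,u)\ge -s(v),\qquad
\text{(iii) } \sum_{u\in N(v)}x(v,u)\ge(\lambda s(v)-1)\deg(v).
\]
\end{definition}

\begin{lemma}\label{lem:flow}
Every majority/minority process has a conflict flow in which $s(v)$ is the
number of switches of $v$.
\end{lemma}

\begin{proof}
Let $c(u,v)$ count the conflicts on the edge $uv$ that are created by $u$ and
then removed by $v$. Set $x(v,u)=c(u,v)-c(v,u)$. Then (i) is clear, and (ii)
holds because $c(v,u)\le s(v)$.

Suppose that $b$ conflicts on $uv$ are both created and removed by $v$.
Allowing for one initial conflict, $v$ removes at most $b+c(u,v)+1$ conflicts
on this edge, and it creates at least $b+c(v,u)$. So its removals on $uv$
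exceed its creations by at most $x(v,u)+1$. Over all edges of $v$, the
switching rule makes this excess at least $\lambda\deg(v)s(v)$. This
proves~(iii).
\end{proof}

The upper bound in~\cite{PW20} is stated more generally for \emph{conflict
propagation systems} $(s,c)$. With $x(v,u)=c(u,v)-c(v,u)$, their conditions 3
and 1 give (ii) and (iii), so our proof covers these systems too.

\subsection{Upper bounding switches}

Fix $p$ with $1<p<1/f$, and let $\psi(y)=\operatorname{sign}(y)\,|y|^p$.

\begin{lemma}\label{lem:line}
There are constants $a,\delta>0$ such that $\psi(y)\ge a(y-\lambda)+\delta$ for
all $y\ge-1$.
\end{lemma}

\begin{proof}
Let $\ell(y)=\frac{y-\lambda}{1+\lambda}$. We have $\psi>\ell$ on $[0,1]$. This
is immediate for $y\le\lambda$ and for $y=1$, and otherwise
$y^p>y^{1/f}\ge\ell(y)$ by~\eqref{eq:tangent}. By compactness, there is an
$\eta\in(0,\frac{\lambda}{1+\lambda}]$ such that
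\[
\psi(y)\ \ge\ \ell(y)+\eta\,(1+y)
\]
on $[0,1]$. The same inequality holds on $[-1,0]$ and on $[1,\infty)$, where
$\psi(y)\ge y=\ell(y)+\frac{\lambda}{1+\lambda}(1+y)$. Now take
$a=\frac1{1+\lambda}+\eta$ and $\delta=\eta(1+\lambda)$.
\end{proof}

\begin{lemma}\label{lem:moment}
Every conflict flow satisfies
$\sum_{v}s(v)\le\frac{a}{\delta}\,n^{1+1/p}$.
\end{lemma}

\begin{proof}
Consider a node $v$ with $s(v)>0$. By (ii), Lemma~\ref{lem:line} applies to
each $y=x(v,u)/s(v)$. Multiplying by $s(v)^p$, summing over $u$ and using
(iii), we get
\[
\sum_{u\in N(v)}\psi(x(v,u))\ \ge\
\deg(v)\,\bigl(\delta\,s(v)^p-a\,s(v)^{p-1}\bigr).
\]
This also holds if $s(v)=0$, since then all $x(v,u)\ge0$. Now sum over all $v$.
As $\psi$ is odd, the left-hand sides cancel by (i). Writing
$M=\sum_v\deg(v)s(v)^p$ and applying H\"older's inequality, we obtain
\[
\delta M\ \le\ a\sum_v\deg(v)\,s(v)^{p-1}\ \le\ a\,M^{1-1/p}\,(2|E|)^{1/p}.
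\]
Thus $M^{1/p}\le\frac a\delta\, n^{2/p}$. Since $\sum_v s(v)^p\le M$, a second
application of H\"older's inequality gives
$\sum_v s(v)\le n^{1-1/p}M^{1/p}\le\frac a\delta\, n^{1+1/p}$.
\end{proof}

Choosing $p$ with $1/p\le f+\epsilon$ in Lemma~\ref{lem:moment}, and combining
this with Lemma~\ref{lem:flow}, proves the upper bound.

\begin{theorem}\label{thm:upper}
For all $\lambda\in(0,1)$ and $\epsilon>0$, every majority/minority process
with proportional switching on $n$ nodes has stabilization time
$O(n^{1+f(\lambda)+\epsilon})$.
\end{theorem}

\section{Lower bound construction}

Fix $\epsilon>0$. By~\eqref{eq:fmu} and continuity, there is a rational
$\mu\in(\lambda,1)$ such that, with $r=r(\mu)>1$,
\begin{equation}\label{eq:choice}
\frac{\log(1/\mu)}{\log r}>f-\epsilon .
\end{equation}
Write $\mu=1-\frac{2k}{q}$ with integers $0<2k<q$.

We first work with two-colored directed multigraphs in which each node has
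either $q$ input edges or none. A \emph{move} switches a node for which at
least $q-k$ input edges come from nodes of the opposite color. Note that the
possibility of a move depends only on the node and its inputs. In
Section~\ref{sec:blowup}, we turn moves into steps of an actual process.

\subsection{A single tree}

Let $T_h$ be the complete $q$-ary tree of height $h$, with its edges directed
towards the root. Call a coloring \emph{alternating} if the endpoints of every
edge have different colors. Define
\[
t_0=0,\qquad
t_{h+1}=1+\max\Bigl\{t_h,\ \Bigl\lfloor\frac{t_h-3}{\mu}\Bigr\rfloor\Bigr\}.
\]

\begin{lemma}\label{lem:tree}
From an alternating coloring of $T_h$, there is a sequence of moves that
switches the root $t_h$ times and never switches a leaf.
\end{lemma}

\begin{proof}
We use induction on $h$, the case $h=0$ being trivial. The subtrees of the $q$
children of the root of $T_{h+1}$ are disjoint copies of $T_h$. So we can
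switch each child up to $t_h$ times, at moments of our choice, by running the
sequence for its subtree up to its next switch.

Let $t=t_{h+1}-1$, and say that the children are initially white. We play
rounds $0,1,\dots,t$. Even rounds are white and odd rounds are black. In round
$0$, we just switch the root to white. In round $i\ge1$, the $k$ children
numbered $(i-1)k+1,\dots,ik$ modulo $q$ \emph{rest}. Each of the other $q-k$
children is switched to the color of the round, unless it has that color
already. Then the root moves to this color. Altogether, the root switches
$t_{h+1}$ times.

It remains to check that no child is asked to switch more than $t_h$ times.
Clearly it switches at most $t$ times, and we may assume $t\ge1$. As $2k<q$, a
child never rests in two consecutive rounds. If it rests in round $i$, then it
keeps the color of round $i-1$, which is also the color of round $i+1$. So it
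switches in neither round $i$ nor round $i+1$, and these pairs of rounds are
disjoint. Each child rests at least $\lfloor(t-1)k/q\rfloor$ times in rounds
$1,\dots,t-1$. Hence its number of switches is at most
\[
t-2\lfloor(t-1)k/q\rfloor\ \le\ \mu t+3 .
\]
Finally, $\min\{t,\mu t+3\}\le t_h$ by the definition of $t_{h+1}$.
\end{proof}

Since $t_h\ge h$ and $t_{h+1}\ge(t_h-3)/\mu$, we have
$\liminf t_{h+1}/t_h\ge1/\mu$. Therefore
$\liminf\frac1h\log\lfloor t_h/h\rfloor\ge\log(1/\mu)$. By~\eqref{eq:choice},
we can fix a constant height $D\ge1$ such that
\begin{equation}\label{eq:gamma}
g:=\lfloor t_D/D\rfloor\ge1
\qquad\text{satisfies}\qquad
\gamma:=\frac{\log g}{D\log r}>f-\epsilon .
\end{equation}

\subsection{A chain of trees}

Let $H_0$ be a single node, which is its root. To obtain $H_{L+1}$, take a new
copy of $T_D$ and identify all of its leaves with the root of $H_L$, keeping
parallel edges. The root of the new tree is the root of $H_{L+1}$. The
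\emph{level} of a node is its distance to the root. Every edge goes from some
level $i+1$ to level $i$, and we initially color the nodes by the parity of
their level.

\begin{lemma}\label{lem:chain}
For $L\ge1$, there is a sequence of moves in $H_L$ that switches the root at
least $Dg^L$ times.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:tree} is unaffected by identifying the leaves, since they have
the same color and never switch. As $t_D\ge Dg$, this settles the case $L=1$.

Now consider $H_{L+1}$. Let $z$ be the root of $H_L$, so $z$ forms level $D$.
By induction, we can switch $z$ up to $Dg^L$ times, at moments of our choice.
Whatever the coloring of the new tree, we can \emph{reload} it with $D$ of
these switches. For $j=0,1,\dots,D-1$, do the following:
\begin{quote}
Give the levels $D-1,D-2,\dots,j$, in this order, the current color of $z$.
Then switch $z$.
\end{quote}
Each color change in these levels is a valid move, because all inputs of the
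node already have its new color. Level $j$ gets its final color in iteration
$j$, and $z$ switches at the end of each iteration. So the new tree ends up
with an alternating coloring, and Lemma~\ref{lem:tree} lets us switch its root
$t_D\ge Dg$ times without switching $z$. Repeating this $g^L$ times gives at
least $Dg^{L+1}$ switches.
\end{proof}

\subsection{From moves to switches}\label{sec:blowup}

\begin{lemma}\label{lem:blowup}
For $L\ge1$, there is a simple bipartite graph on $O(Lr^{LD})$ nodes with a
majority process of length $\Omega(r^{LD}g^L)$.
\end{lemma}

\begin{proof}
We first assign integer weights to the edges of $H_L$, level by level. Let
$\win(v)$ and $\wout(v)$ denote the total weight of the input and output edges
of $v$. The input edges of the root get weight $1$. The input edges of any
other node $v$ each get weight $\lceil r\,\wout(v)/q\rceil$. Thus
$\win(v)\ge r\,\wout(v)$ for every node that has inputs.

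Let $W_i$ be the total weight of the edges entering level $i$, for
$0\le i<LD$. There are at most $q^D$ such edges, so $W_0\le q^D$ and
$W_{i}\le rW_{i-1}+q^D$. It follows that every $W_i$ is at most
\[
K:=\Bigl\lceil\frac{q^D\,r^{LD}}{r-1}\Bigr\rceil=\Theta(r^{LD}).
\]

Now replace each node $v$ of $H_L$ by an independent set
$\{v\}\times\mathbb Z_K$ of copies, all with the color of $v$. If the edges
from $u$ to $v$ have total weight $w$, then $w\le K$, and we join each $(u,j)$
to $(v,j+1),\dots,(v,j+w)$. This is a $w$-regular bipartite graph between the
two sets. The resulting graph is simple, is bipartite by the parity of the
levels, and has $O(LK)$ nodes. Each copy of $v$ has degree $\win(v)+\wout(v)$.

Suppose that all copies have the colors of their originals, and that $v$ can
move in $H_L$. At least $q-k$ of the $q$ equally weighted input edges of $v$
come from the opposite color. So, whatever the colors of its outputs, each copy
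of $v$ satisfies
\[
|N_c|-|N_{\neg c}|\ \ge\ \mu\,\win(v)-\wout(v)\ \ge\
\lambda\,\bigl(\win(v)+\wout(v)\bigr).
\]
The second inequality holds because
$(\mu-\lambda)\win(v)\ge(\mu-\lambda)\,r\,\wout(v)=(1+\lambda)\wout(v)$.
The copies of $v$ are pairwise non-adjacent, so we can switch all of them, one
after the other. Thus every move gives $K$ steps, and Lemma~\ref{lem:chain}
gives at least $Kg^L$ steps. We then continue arbitrarily until the process is
stable.
\end{proof}

Given a large $n$, take the largest $L$ for which this graph has at most $n$
nodes, and pad it with isolated nodes. Then $L=O(\log n)$ and
$r^{LD}=\Omega(n/\log n)$. By~\eqref{eq:gamma}, the number of steps is
\[
\Omega\bigl(r^{LD}g^L\bigr)=\Omega\bigl((r^{LD})^{1+\gamma}\bigr)
=\Omega\bigl((n/\log n)^{1+\gamma}\bigr)=\Omega\bigl(n^{1+f-\epsilon}\bigr).
\]
As in~\cite{PW20}, we obtain a minority process of the same length by inverting
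the colors on one side of the bipartition, which leaves the conflicts at every
step unchanged. This completes the proof of the lower bound.

\begin{theorem}\label{thm:lower}
For all $\lambda\in(0,1)$, $\epsilon>0$ and large enough $n$, there are
majority and minority processes with proportional switching on $n$ nodes that
have stabilization time $\Omega(n^{1+f(\lambda)-\epsilon})$.
\end{theorem}

\end{document}
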